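\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\trans}{\mathsf T}
\title{Nonregular hypergraphs of given maximum degree\\ with maximum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho_r(n,d;\cF)$ be the largest spectral radius of a connected
nonregular $\cF$-free $r$-uniform hypergraph with $n$ vertices and
maximum degree $d$. For $r=2$ and $\cF=\varnothing$, a recently proved
conjecture of Liu gives the limit of $n^2(d-\rho_r(n,d;\cF))$, which
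depends on the parity of $d$.

We determine the asymptotics for growing degree in every uniformity
and for every finite family $\cF$ with no $r$-partite member. If $\tau$ is the
Tur\'an density of $\cF$, $d\to\infty$ and $d=o(n^{r-1})$, then
\[
 d-\rho_r(n,d;\cF)=(1+o(1))\,\frac{\pi^2c}{2rn^2}
 \left(\frac{(r-1)!\,d}{\tau}\right)^{1/(r-1)},
\]
where $c$ is an explicit function of $r$ and $\gcd(r,d)$. Every
extremal hypergraph is a chain of blocks, almost all of which are
nearly extremal for the Tur\'an problem.
For every fixed $d\ge3$, and connected forbidden hypergraphs without
pendant edges, we prove that $n^2(d-\rho_r(n,d;\cF))$ converges. The
limit also determines the minimum algebraic connectivity of
regular $\cF$-free hypergraphs. For $\cF=\varnothing$ and $r\ge3$, we
evaluate the limit up to an additive error that tends to zero as
$d\to\infty$, and exactly when $d$ is the degree of a large complete
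hypergraph.
\end{abstract}

\section{Introduction}\label{sec:intro}
An \emph{$r$-graph} is a finite $r$-uniform hypergraph without repeated
edges, where $r\ge2$. For an $r$-graph $H$, we write $V(H)$ and $E(H)$
for its vertex and edge sets, $d_H(v)$ for the degree of a vertex $v$,
and $e(U)$ for the number of edges contained in $U\subseteq V(H)$.
The \emph{spectral radius} of $H$ is the largest eigenvalue of its
adjacency tensor~\cite{CD}, that is,
\[
 \lambda(H):=\max\Bigl\{r\sum_{e\in E(H)}\prod_{v\in e}x_v:
 \ x\ge0,\ \sum_vx_v^r=1\Bigr\}.
\]
For $r=2$ this is the usual adjacency spectral radius. A connected
$r$-graph of maximum degree $d$ has $\lambda(H)=d$ if it is regular,
and $\lambda(H)<d$ otherwise. We study the size of this difference.
\begin{quote}
\textbf{Problem.} How close can the spectral radius of a connected
nonregular $r$-graph be to its maximum degree, and how does the answer
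change when subgraphs are forbidden?
\end{quote}

Let $\cF$ be a finite, possibly empty, family of $r$-graphs, each with
at least one edge. Let $\cH_r(n,d;\cF)$ be the family of connected
nonregular $\cF$-free $r$-graphs of order $n$ and maximum degree $d$,
and put $\rho_r(n,d;\cF):=\max\{\lambda(H):H\in\cH_r(n,d;\cF)\}$.
An $r$-graph attaining this maximum is \emph{extremal}. We omit $\cF$
when it is empty. As usual, $\operatorname{ex}(s,\cF)$ is the maximum
size of an $\cF$-free $r$-graph of order $s$, and
$\tau(\cF):=\lim_{s\to\infty}\operatorname{ex}(s,\cF)/\binom sr$ is the
\emph{Tur\'an density}. It is positive if no member of $\cF$ is
$r$-partite.

Replacing each edge of $H$ by a clique gives a multigraph. Its second
smallest Laplacian eigenvalue is denoted by $a(H)$ and called the
\emph{algebraic connectivity} of $H$.

Throughout, $r$ and $\cF$ are fixed, and implicit constants may depend
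on them. They may depend on $d$ only where $d$ is fixed.

\subsection{Background}
For graphs, lower bounds on $d-\lambda(H)$ were proved by
Stevanovi\'c~\cite{Stevanovic}, by Cioab\u a, Gregory and
Nikiforov~\cite{CGN}, and by Cioab\u a~\cite{Cioaba}. Liu, Shen and
Wang~\cite{LSW} showed that $d-\rho_2(n,d)$ has order $n^{-2}$ for
fixed $d$. Liu~\cite{Liu} found the leading constant for $d=3,4$ and
conjectured its value in general. His conjecture was proved for odd $d$
by Huang and Yang~\cite{HY} and by Fan, Kang and Chen~\cite{FKC}, and
then for all $d$ by Cha and Shan.

\begin{theorem}[Cha and Shan~\cite{CS}]\label{thm:graphs}
For every fixed $d\ge3$, the sequence $n^2(d-\rho_2(n,d))$ tends to
$(d-1)\pi^2/4$ if $d$ is odd, and to $(d-2)\pi^2/2$ if $d$ is even.
\end{theorem}

For odd $d$, the paper~\cite{FKC} also gives the term of order $n^{-3}$
and the degree sequence of the extremal graphs.

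A parallel problem for regular graphs arose from the Aldous--Fill
conjecture on relaxation times, proved in~\cite{AG1,Zhu}.

\begin{theorem}[Abdi and Ghorbani~\cite{AG1,AG2}]\label{thm:AG}
For every fixed $d\ge3$ and even $nd$, the minimum algebraic
connectivity of a connected $d$-regular graph of order $n$ is
$(d-1)\pi^2/n^2+O(n^{-3})$ if $d$ is odd, and
$2(d-2)\pi^2/n^2+O(n^{-3})$ if $d$ is even.
\end{theorem}

For $r\ge3$, Zhou, Sun and Bu~\cite{ZSB} and Li, Zhou and
Bu~\cite{LZB} bounded $d-\lambda(H)$ from below in terms of the order,
the size and the diameter. To our knowledge, the asymptotic value of
$d-\rho_r(n,d)$ has not been determined for any $r\ge3$.

\subsection{Main results}
In uniformity $r$, the role of the parity of $d$ is played by
$g:=\gcd(r,d)$. We say that $d$ has \emph{type I} if $g<r$ and either
$g\le2$ or $r=6$, and that it has \emph{type II} otherwise. Set
\begin{equation}\label{eq:c}
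 (c,j):=\begin{cases}
 \bigl(g(r-g),\,g\bigr),&d\text{ has type I},\\
 \bigl(2(r-1),\,0\bigr),&d\text{ has type II}.
 \end{cases}
\end{equation}
For graphs, the two types are the odd and the even degrees.

Our first result shows that, for growing degree, the forbidden family
affects the answer only through its Tur\'an density.

\begin{theorem}\label{thm:turan}
Suppose that no member of $\cF$ is $r$-partite. Let $d=d(n)$ satisfy
$d\to\infty$ and $d=o(n^{r-1})$, and put $\tau:=\tau(\cF)$ and
$m:=((r-1)!\,d/\tau)^{1/(r-1)}$. Then
\begin{equation}\label{eq:main}
 d-\rho_r(n,d;\cF)=(1+o(1))\frac{\pi^2cm}{2rn^2}.
\end{equation}
Moreover, every extremal $r$-graph has a vertex partition
$V_0,\ldots,V_k$ with $k=(1+o(1))n/m$ and the following properties.
\begin{enumerate}
\item[(i)] For $1\le i\le k$, the number of edges meeting both
$V_0\cup\dots\cup V_{i-1}$ and $V_i\cup\dots\cup V_k$ is one in type I
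and two in type II.
\item[(ii)] All but $o(k)$ parts satisfy $|V_i|=(1+o(1))m$ and
$e(V_i)=(1+o(1))\operatorname{ex}(|V_i|,\cF)$.
\end{enumerate}
\end{theorem}

For example, if $F$ is a graph of chromatic number $\chi\ge3$, the
Erd\H{o}s--Stone theorem turns~\eqref{eq:main} into
\[
 d-\rho_2(n,d;\{F\})
 =(1+o(1))\gcd(2,d)\,\frac{\chi-1}{\chi-2}\cdot\frac{\pi^2d}{4n^2}.
\]

Our second result concerns fixed degree. It shows that the factor $4$
between Theorems~\ref{thm:graphs} and~\ref{thm:AG} is a case of a
general relation. An edge is \emph{pendant} if at most one of its
vertices lies in another edge.

\begin{theorem}\label{thm:limit}
Let $d\ge3$ be fixed, and suppose that every member of $\cF$ is
connected and has no pendant edge. Then the limit
\[
 \kappa_r(d;\cF):=\lim_{n\to\infty}n^2\bigl(d-\rho_r(n,d;\cF)\bigr)
\]
exists and lies in $(0,\infty)$. As $n\to\infty$ with $r\mid nd$, the
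minimum of $a(G)$ over connected $d$-regular $\cF$-free $r$-graphs $G$
of order $n$ is $(2r+o(1))\kappa_r(d;\cF)/n^2$.
\end{theorem}

This applies, for instance, to the class of all $r$-graphs, to linear
$r$-graphs, and to graphs with a forbidden cycle or with girth at least
a given number.

Our third result evaluates the limit when nothing is forbidden. For a
multiple $b$ of $g$, let $\ell_b$ be the least positive integer $s$
with $\binom{s-1}{r-1}\ge d$ and $ds\equiv b\pmod r$. Put
$\ell:=\min\{\ell_0,(\ell_{2j}+\ell_{-2j})/2\}$.

\begin{theorem}\label{thm:value}
Let $r\ge3$.
\begin{enumerate}
\item[(i)] As $d\to\infty$,
\[
 \kappa_r(d)=\frac{\pi^2c\,\ell}{2r}
 +O\bigl(d^{-(r-2)/(r-1)}\log d\bigr).
\]
\item[(ii)] Let $d=\binom{p-1}{r-1}$ with $p$ sufficiently large, and
put $M:=p\binom{p-2}{r-2}$. Then $\kappa_r(d)=\pi^2pK/(2r)$, where
\begin{equation}\label{eq:K}
 K:=\begin{cases}
 c-\dfrac{cr}{M},&d\text{ has type I},\\[7pt]
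 c-\dfrac{2r^2}{M}-\dfrac{2\beta}{M-\beta},&d\text{ has type II},
 \end{cases}
 \qquad
 \beta:=\begin{cases}
 r-2,&r\text{ even},\\[2pt]
 r-2-\dfrac1{M+r-2},&r\text{ odd}.
 \end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Every $d$ is the degree of a complete graph, so part (ii) is the direct
counterpart of Theorem~\ref{thm:graphs}. For $r=3$ it gives
$\frac{\pi^2}{3}(p-\frac3{p-2})$ if $3\mid p$, and
$\frac{2\pi^2}{3}(p-\frac5{p-2})$ otherwise. We do not obtain a closed
formula for every $d$, nor the degree sequences of the extremal
hypergraphs.

Several of our tools come from the graph case. Ordering the vertices
by an eigenvector and separating the small cuts is the method
of~\cite{AG1,FKC}. For fixed degree we follow Cha and Shan~\cite{CS} in
slicing the eigenvector at levels, completing each slice, and applying
Wirtinger's inequality. Our chains are modelled on those
of~\cite{Liu,CS}.

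Section~\ref{sec:interval} linearizes the tensor eigenvalue problem and
compares it with a problem on an interval. Section~\ref{sec:lower}
proves the lower bounds on $d-\lambda(H)$. In Section~\ref{sec:proofs}
we give matching constructions and prove the three theorems.
Appendix~\ref{app:caps} proves the completion lemma used for fixed
degree.

\section{Comparison with an interval}\label{sec:interval}
In this section, $H$ is a connected $r$-graph of order $n$ and maximum
degree at most $d$. A vertex is \emph{deficient} if its degree is less
than $d$. Asymptotic statements refer to sequences with $n\to\infty$,
along which $d$ may vary.

\subsection{Linearization}
For $f:V(H)\to\mathbb R$ and $S\subseteq V(H)$, write
$f(S):=\sum_{v\in S}f_v$. The \emph{energy} of $f$ is
$\cE(f):=\sum_{e\in E(H)}\cE_e(f)$, where
\begin{equation}\label{eq:energy}
 \cE_e(f):=\sum_{\{u,v\}\subseteq e}(f_u-f_v)^2
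 =r\sum_{v\in e}f_v^2-f(e)^2
 =r\min_{z\in\mathbb R}\sum_{v\in e}(f_v-z)^2.
\end{equation}
Thus $a(H)$ is the minimum of $\cE(f)/\|f\|_2^2$ over nonzero $f$ with
sum zero. For an interval $I=[a,b]$, put
$f^I:=\min\{b,\max\{a,f\}\}$. If $I_1,\ldots,I_k$ have disjoint
interiors, then $\sum_i|f^{I_i}_u-f^{I_i}_v|\le|f_u-f_v|$, and hence
\begin{equation}\label{eq:clip}
 \sum_{i=1}^k\cE(f^{I_i})\le\cE(f).
\end{equation}

For $y\ge0$, put
$\Phi_e(y):=\sum_{v\in e}y_v^2-r(\prod_{v\in e}y_v^2)^{1/r}$.
The substitution $y_v=x_v^{r/2}$, also used in~\cite{LZB}, gives
\begin{equation}\label{eq:variational}
 d-\lambda(H)=\min_{y\ge0,\ y\ne0}\frac{Q(y)}{\|y\|_2^2},\qquad
 Q(y):=\sum_e\Phi_e(y)+\sum_v(d-d_H(v))y_v^2.
\end{equation}
The next lemma compares $\Phi_e$ with $\cE_e$. A sharp form of its
first assertion is due to Kober~\cite{Kober}.

\begin{lemma}\label{lem:linear}
For $y\ge0$ we have $\Phi_e(y)=\Theta(\cE_e(y))$. If
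$\min_ey\ge(1-\varepsilon)\max_ey$, then
$\Phi_e(y)=(2/r+O(\varepsilon))\cE_e(y)$.
\end{lemma}
\begin{proof}
By homogeneity, assume that $y_v=1+z_v$ on $e$, where $z(e)=0$. Then
$\cE_e(y)=r\|z\|_2^2$. For small $z$,
\[
 \Phi_e(y)=r+\|z\|_2^2-r\exp\Bigl(\frac2r\sum_{v\in e}\log(1+z_v)\Bigr)
 =2\|z\|_2^2+O(\|z\|_2^3).
\]
This proves both assertions near $z=0$. Away from $z=0$, both
functions are continuous and positive on a compact set.
\end{proof}

\subsection{Two comparison lemmas}
Let $f_1\le\dots\le f_n$ be the values of $f$. Define
$f^*:[0,1]\to\mathbb R$ by $f^*(0)=f_1$ and $f^*(x)=f_{\lceil nx\rceil}$
for $x>0$.

Let $\alpha=\alpha(n)>0$ satisfy $\alpha n\to\infty$. We call a
sequence of $r$-graphs $H$ \emph{$\alpha$-controlled} if the following
holds. Whenever $f$ attains its minimum at every deficient vertex and
$\cE(f)=O(1/(\alpha n))$, there is a continuous, piecewise linear
function $u$ on $[0,1]$ with
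\begin{equation}\label{eq:control}
 \sup|u-f^*|=o(1),\qquad
 \int_0^1u'^2\le(1+o(1))\,\alpha n\,\cE(f).
\end{equation}
This property passes to subsequences. One may think of $\alpha$ as a
bound on the electrical resistance per vertex.

\begin{lemma}\label{lem:lower}
Let the sequence $H$ be $\alpha$-controlled. If each $H$ is
nonregular, then $d-\lambda(H)\ge(1-o(1))\pi^2/(2r\alpha n^2)$. If each
$H$ is $d$-regular, then $a(H)\ge(1-o(1))\pi^2/(\alpha n^2)$.
\end{lemma}
\begin{proof}
In the first case, let $y$ attain the minimum in~\eqref{eq:variational}
with $\|y\|_2^2=n$, and put $\theta:=Q(y)=n(d-\lambda(H))>0$. We may
assume that $\theta=O(1/(\alpha n))=o(1)$. Set
$f:=\max\{y-\theta^{1/4},0\}$. A deficient vertex has
$y_v\le\theta^{1/2}$, and so $f_v=0$.

By Lemma~\ref{lem:linear}, $y$ varies by $O(\theta^{1/2})$ on each
edge. If $f$ does not vanish identically on $e$, then
$\max_ey>\theta^{1/4}$, and the lemma applies with
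$\varepsilon=O(\theta^{1/4})$. Therefore
\begin{equation}\label{eq:truncated}
 \cE(f)\le(r/2+o(1))\,n(d-\lambda(H)).
\end{equation}
Take $u$ as in~\eqref{eq:control}. Then $u(0)=o(1)$ and
$\int u^2=1+o(1)$. Wirtinger's inequality gives
$\int u'^2\ge(\pi^2/4)\int(u-u(0))^2=\pi^2/4-o(1)$, and the first
bound follows.

In the second case, choose $f$ with sum zero, $\|f\|_2^2=n$ and
$\cE(f)=na(H)$. Again we may assume that $\cE(f)=O(1/(\alpha n))$. Now
use $\int u'^2\ge\pi^2\int(u-\int u)^2=\pi^2-o(1)$.
\end{proof}

The following lemma gives the opposite inequalities for chains.

\begin{lemma}\label{lem:upper}
Let $k\to\infty$, and let $h:V(H)\to[0,k]$ vanish at every deficient
vertex. Suppose that $|\{v:h_v\le xk\}|=(x+o(1))n$ for each
$x\in[0,1]$. Suppose also that $E(H)$ has a partition $E_1,\ldots,E_k$
such that $h$ takes values in $[i-1,i]$ on each edge of $E_i$, and
$\sum_{e\in E_i}\cE_e(h)\le\gamma$. Then
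\[
 d-\lambda(H)\le(1+o(1))\frac{\pi^2\gamma}{2rkn},\qquad
 a(H)\le(1+o(1))\frac{\pi^2\gamma}{kn}.
\]
\end{lemma}
\begin{proof}
Put $y:=\sin(\pi h/(2k))$. Then $\|y\|_2^2=(1/2+o(1))n$, and
\[
 \sum_{e\in E_i}\cE_e(y)
 \le\frac{\pi^2\gamma}{4k^2}\cos^2\frac{\pi(i-1)}{2k}.
\]
For $e\in E_i$, concavity of the sine gives
$\min_ey\ge(1-1/i)\max_ey$. Hence $\Phi_e(y)=(2/r+O(1/i))\cE_e(y)$,
and summing gives $Q(y)\le(1+o(1))\pi^2\gamma/(4rk)$. The first bound
follows from~\eqref{eq:variational}.

Similarly, $\cos(\pi h/k)$ has mean $o(1)$, squared norm
$(1/2+o(1))n$, and energy at most $(1+o(1))\pi^2\gamma/(2k)$.
Subtracting its mean proves the second bound.
\end{proof}

\section{Lower bounds on \texorpdfstring{$d-\lambda(H)$}{d - lambda(H)}}
\label{sec:lower}
We now verify~\eqref{eq:control}, first for growing degree and then
for fixed degree. As before, $H$ is connected and has maximum degree
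at most $d$.

\subsection{Small cuts and growing degree}
An edge \emph{crosses} $U\subseteq V(H)$ if it meets both $U$ and its
complement. Put $q(U):=\sum_e|e\cap U|\,|e\setminus U|$, and call $U$
\emph{full} if it contains no deficient vertex. The next lemma
explains the definition of $c$.

\begin{lemma}\label{lem:cut}
If $U$ is a nonempty, proper and full subset of $V(H)$, then
$q(U)\ge c$. Suppose that equality holds. In type I, exactly one edge
crosses $U$, and it meets $U$ in $g$ or $r-g$ vertices. In type II,
exactly two edges cross $U$, and they meet $U$ in $1$ and $r-1$
vertices, respectively. In both types, $d|U|\equiv\pm j\pmod r$.
\end{lemma}
\begin{proof}
Let the crossing edges meet $U$ in $s_1,\ldots,s_\nu$ vertices. Then
$\nu\ge1$ and $\sum_is_i\equiv d|U|\pmod r$, so $g$ divides
$\sum_is_i$. If $\nu=1$, then $g<r$ and $q(U)\ge g(r-g)$, with equality
only if $s_1\in\{g,r-g\}$. If $\nu\ge2$, then $q(U)\ge2(r-1)$, with
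equality only if $\nu=2$ and $s_1,s_2\in\{1,r-1\}$.

If $g<r$, then $r\ge2g$, and $g(r-g)-2(r-1)=(g-2)r-g^2+2$ is negative
in type I and positive in type II. Finally, in type II we have $g\ge3$
or $r=2$. If $g\ge3$, then $g$ divides neither $2$ nor $2r-2$. Hence
equality forces $s_1+s_2=r$ in either case.
\end{proof}

Let $f$ attain its minimum at every deficient vertex. Order the
vertices as $v_1,\ldots,v_n$ so that their values satisfy
$f_1\le\dots\le f_n$. For $1\le i<n$, put
\[
 U_i:=\{v_{i+1},\ldots,v_n\},\qquad q_i:=q(U_i),\qquad
 t_i:=f_{i+1}-f_i.
\]
Call the index $i$ \emph{full} if $U_i$ is full. Every index with
$t_i>0$ is full, and~\eqref{eq:clip} gives
\begin{equation}\label{eq:diagonal}
 \cE(f)\ge\sum_{i=1}^{n-1}q_it_i^2.
\end{equation}
For full indices $i<i'$, put $W:=U_i\setminus U_{i'}$. A pair of
vertices separated by $W$ is separated by $U_i$ or by $U_{i'}$, so
\begin{equation}\label{eq:spacing}
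 q_i+q_{i'}\ge q(W)\ge\sum_{e\not\subseteq W}|e\cap W|=d|W|-r\,e(W).
\end{equation}

\begin{proposition}\label{prop:growing}
Under the hypotheses of Theorem~\ref{thm:turan}, every sequence of
connected $\cF$-free $r$-graphs of order $n$ and maximum degree at most
$d$ is $1/(cm)$-controlled.
\end{proposition}
\begin{proof}
Note that $m\to\infty$ and $m=o(n)$. As $s\to\infty$, we have
$r\operatorname{ex}(s,\cF)/s=(1+o(1))\,d(s/m)^{r-1}$. Hence, for fixed
$\varepsilon\in(0,1/2)$ and large $d$,
\[
 r\operatorname{ex}(s,\cF)\le(1-\varepsilon)ds
 \qquad(1\le s\le(1-2\varepsilon)m).
\]
Let $\varepsilon=\varepsilon(n)$ tend to zero so slowly that this
remains true and $\varepsilon\ge d^{-1/2}$. By~\eqref{eq:spacing}, any
two full indices satisfy
\begin{equation}\label{eq:far}
 q_i+q_{i'}\ge\sqrt d\,|i-i'|
 \qquad\text{if }|i-i'|\le(1-2\varepsilon)m.
\end{equation}

Partition $\{1,\ldots,n-1\}$ into intervals, called \emph{windows},
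whose lengths are $(1-o(1))m$ and at most $(1-2\varepsilon)m$. Call a
window \emph{good} if it contains a full index with $q_i=c$, and
\emph{bad} otherwise. If $i$ minimizes $q_i$ among the full indices of
a window, then every other full index $i'$ in it has
$q_{i'}\ge\sqrt d\,|i-i'|/2$. These other indices contribute
$O(\log d/\sqrt d)=o(1)$ to $\sum1/q_{i'}$.

For a window $I=\{a,\ldots,b-1\}$, Lemma~\ref{lem:cut} and the
Cauchy--Schwarz inequality now give
\[
 c\,(f_b-f_a)^2\le(1+o(1))\sum_{i\in I}q_it_i^2,
\]
and $c$ can be replaced by $c+1$ if $I$ is bad. Let $u$ be linear on
$[a/n,b/n]$ with end values $f_a$ and $f_b$, and let $u=f_1$ on
$[0,1/n]$. Then $\sup|u-f^*|=O(\sqrt{\cE(f)})=o(1)$. Let $\Omega$ be
the union of the intervals $[a/n,b/n]$ over the bad windows. Summing
over all windows and using~\eqref{eq:diagonal}, we obtain
\begin{equation}\label{eq:refined}
 c\int_0^1u'^2+\int_\Omega u'^2\le(1+o(1))\frac nm\,\cE(f).
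\end{equation}
This implies~\eqref{eq:control}.
\end{proof}

\subsection{Fixed degree}\label{subsec:fixed-lower}
Let $d$ and $\cF$ be as in Theorem~\ref{thm:limit}. The following
lemma, proved in Appendix~\ref{app:caps}, allows us to complete a part
of $H$ to a regular $\cF$-free $r$-graph.

\begin{lemma}\label{lem:cap}
There is an integer $C=C(r,d,\cF)\ge1$ with the following property. Let
$J$ be an $\cF$-free $r$-graph, let $\delta:V(J)\to\mathbb Z_{\ge0}$,
and put $D:=\sum_v\delta(v)$. Suppose that $D\ge1$, $s\ge CD$ and
$r\mid ds+D$. Then we can add $s$ new vertices and some new edges so
that the result is $\cF$-free, each new vertex has degree $d$, the
degree of each $v\in V(J)$ increases by $\delta(v)$, and the new edges
form a connected $r$-graph.
\end{lemma}

We call the added part a \emph{cap} of order $s$ with \emph{demands}
$\delta$. If $g\mid D$, there is a cap of order $O(D)$.

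For a connected $r$-graph $G$, let $R(G)$ be the maximum of
$(\max f-\min f)^2/\cE(f)$ over nonconstant $f$. This is the largest
effective resistance in the associated multigraph, and
$R(G)\le|V(G)|$. Define
\begin{equation}\label{eq:alpha}
 \alpha_*:=\limsup_{|V(G)|\to\infty}\frac{R(G)}{|V(G)|},
\end{equation}
where $G$ ranges over the connected $d$-regular $\cF$-free $r$-graphs.
Capping a single vertex of demand $d$ shows that there are arbitrarily
large such $G$. We show in Lemma~\ref{lem:fixed-upper}, independently
of the next result, that $\alpha_*>0$.

\begin{proposition}\label{prop:fixed}
Every sequence of connected $\cF$-free $r$-graphs of order $n$ and
maximum degree at most $d$ is $\alpha_*$-controlled.
\end{proposition}
\begin{proof}
Let $f$ attain its minimum at every deficient vertex, with
$\cE(f)=O(1/n)$. Then $\max f-\min f=O(1)$, and $f$ varies by
$O(n^{-1/2})$ on each edge. By the Cauchy--Schwarz inequality,
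\begin{equation}\label{eq:variation}
 \sum_e\bigl(\max_ef-\min_ef\bigr)=O(1).
\end{equation}
Fix $\eta>0$. Suppose that $\min f<a<b<\max f$ and $b-a=\eta$, and let
$pn$ vertices have values in $(a,b]$. We first prove that, uniformly in
$a$,
\begin{equation}\label{eq:slice}
 \eta^2\le\alpha_*pn\,\cE(f^{[a,b]})+o(1).
\end{equation}

By~\eqref{eq:variation}, there are $a'\in[a,a+n^{-1/4}]$ and
$b'\in[b-n^{-1/4},b]$ such that each of $\{f>a'\}$ and $U:=\{f>b'\}$ is
crossed by $O(n^{1/4})$ edges. For large $n$, no edge crosses both.
Let $J$ consist of the edges that meet $W:=\{a'<f\le b'\}$. Write
$V(J)=A\cup W\cup B$, where $f\le a'$ on $A$ and $B\subseteq U$. The
sets $A$ and $B$ are nonempty and have size $O(n^{1/4})$, and every
vertex of $W$ has degree $d$ in $J$.

Give each $v\in A\cup B$ the demand $d-d_J(v)$. Since $U$ is full,
$\sum_{v\in B}d_J(v)=d|U|-r\,e(U)$. Hence the total demand on $B$ is
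divisible by $g$. So is the total demand on $A$, because the two totals
sum to $d|V(J)|-r|E(J)|$. Attach a cap of order $O(n^{1/4})$ to $A$ and
another to $B$, omitting a cap if its total demand is zero.

The resulting $r$-graph $G$ is $d$-regular and $\cF$-free, and has at
most $pn+o(n)$ vertices. It is also connected. Indeed, a path of $H$
that leaves $J$ and returns to it does so at vertices of positive
demand, both in $A$ or both in $B$, and it can be rerouted through a
cap. Extend $f^{[a',b']}$ from $J$ to $G$ by the constants $a'$ and
$b'$ on the two caps. This gives
$(b'-a')^2\le R(G)\,\cE(f^{[a,b]})$. Since $R(G)\le\alpha_*pn+o(n)$
by~\eqref{eq:alpha}, inequality~\eqref{eq:slice} follows.

Now let $a_1<\dots<a_k$ be the numbers $\min f+i\eta$, $i\ge1$, that
are less than $\max f$. Let $x_i$ be the proportion of vertices with
$f\le a_i$. Applied to $[a_i,a_{i+1}]$, inequality~\eqref{eq:slice}
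shows that $x_{i+1}>x_i$ and
\[
 \frac{\eta^2}{x_{i+1}-x_i}
 \le(1+o(1))\,\alpha_*n\,\cE(f^{[a_i,a_{i+1}]}).
\]
Let $u$ interpolate the points $(x_i,a_i)$ linearly and be constant on
$[0,x_1]$ and $[x_k,1]$. If $k=0$, let $u=\min f$. Then
$\sup|u-f^*|\le\eta$, and~\eqref{eq:clip} gives
$\int u'^2\le(1+o(1))\alpha_*n\,\cE(f)$. Letting $\eta$ tend to zero
sufficiently slowly completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We first construct chains of regular blocks of nearly maximum density,
which prove Theorem~\ref{thm:turan}. For Theorem~\ref{thm:limit}, we
use blocks that nearly attain $\alpha_*$. We then prove
Theorem~\ref{thm:value} by computing $\alpha_*$.

\subsection{An upper bound for growing degree}\label{subsec:growing}
We use a standard balancing argument.

\begin{lemma}\label{lem:balance}
Let the vertices of an $r$-graph $T$ be partitioned into classes so
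that every transposition within a class is an automorphism. For each
spanning subgraph of $T$ there is one with the same degree sum on every
class, in which the degrees within each class differ by at most one.
\end{lemma}
\begin{proof}
Among subgraphs $J$ with the given degree sums, minimize
$\sum_vd_J(v)^2$. Suppose that $v,w$ lie in one class and
$d_J(v)\ge d_J(w)+2$. Then some edge $e$ of $J$ contains $v$ but not
$w$, and $(e\setminus\{v\})\cup\{w\}\notin E(J)$. Replacing $e$ by this
set decreases the sum of squares, a contradiction.
\end{proof}

A \emph{homomorphism} is a vertex map that sends each edge onto an
edge. Call $T$ \emph{$\cF$-hom-free} if no member of $\cF$ has a
homomorphism to $T$. The \emph{Lagrangian} $\Lambda(T)$ is the maximum
of $\sum_e\prod_{v\in e}w_v$ over probability vectors $w$. We use the
known fact that $\tau(\cF)$ is the supremum of $r!\,\Lambda(T)$ over
all $\cF$-hom-free $T$; see~\cite[Sections~2 and~3]{Keevash}.

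\begin{lemma}\label{lem:block}
Under the hypotheses of Theorem~\ref{thm:turan}, there is a connected
$d$-regular $\cF$-hom-free $r$-graph $B$ of order at most $(1+o(1))m$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1)$, and choose an $\cF$-hom-free $T$ whose
Lagrangian $\Lambda$ satisfies $r!\,\Lambda>(1-\varepsilon)\tau$. After
deleting vertices, we may assume that an optimal vector $w$ is
positive. Put $p_e:=\prod_{v\in e}w_v$. The Lagrange conditions give
$\sum_{e\ni v}p_e=r\Lambda w_v$ for each $v$.

Choose positive integers $a_e$, with sum $A$, so that each $a_e/A$ is
close to $p_e/\Lambda$. Put $b_v:=\sum_{e\ni v}a_e$. Then $b_v/(rA)$ is
close to $w_v$. Blow up each vertex $v$ to a class of size $b_vt$, so
that the total order is $N:=rAt$. There are
$N^r\prod_{v\in e}(b_v/(rA))$ edges above $e$, and we wish to select
$a_etd=(a_e/A)Nd/r$ of them. If the approximations are close enough,
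this is possible whenever $d\le(1-\varepsilon)r\Lambda N^{r-1}$. We can
thus take $N\le(1-\varepsilon)^{-2}m+rA$.

The selected edges give every class average degree exactly $d$. By
Lemma~\ref{lem:balance}, the blow-up has a $d$-regular spanning
subgraph. Take a component of it, and let $\varepsilon$ tend to zero
sufficiently slowly.
\end{proof}

We next form a chain from any connected $d$-regular $r$-graph $B$ with
$d>r$. A minimal connected spanning subgraph of $B$ omits more than
$|V(B)|/r$ edges. Hence there are distinct edges $e,e'$ with a common
vertex $x$ such that $B-e-e'$ is connected. Take disjoint copies of
$B$, indexed by $0,\ldots,k$ with $k\ge1$. A subscript indicates the
copy.
\begin{itemize}
\item In type I, split $e$ into sets $X$ and $Y$ with $|X|=g$. Delete
all copies of $e$, and add the edges $X_i\cup Y_{i+1}$ for $0\le i<k$.
\item In type II, delete all copies of $e$ and $e'$, and add the edges
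$\{x_i\}\cup(e\setminus\{x\})_{i+1}$ and
$(e'\setminus\{x\})_i\cup\{x_{i+1}\}$ for $0\le i<k$.
\end{itemize}
The resulting \emph{chain} $B^{(k)}$ is connected and has a
homomorphism to $B$. The function equal to $i$ on copy $i$ has energy
$c$ between consecutive copies. The deficient vertices have degree
$d-1$ and form a set $S'$ in copy $0$ and a set $S$ in copy $k$. These
are $Y_0,X_k$ in type I and $e_0,e'_k$ in type II. Their sizes are
divisible by $g$.

It remains to close one end using $O(m)$ vertices. We use a blow-up of
a long tight cycle, which is locally $r$-partite but imposes only one
congruence on the degree sums.

\begin{lemma}\label{lem:construction}
Under the hypotheses of Theorem~\ref{thm:turan}, for all large $n$
there is $H_n\in\cH_r(n,d;\cF)$ with
$d-\lambda(H_n)\le(1+o(1))\pi^2cm/(2rn^2)$.
\end{lemma}
\begin{proof}
Start with $B^{(k)}$, where $B$ is given by Lemma~\ref{lem:block} and
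$k$ will be chosen below. The set $S$ projects into an edge
$\{b_1,\ldots,b_r\}$ of $B$. Let $N_0$ bound the orders of the members
of $\cF$, and fix $L\ge r(N_0+2)$ coprime to $r$. Let $t$ be the least
integer with $t\ge d^{1/(r-1)}$ and $r\mid dLt+|S|$. It exists and is
$O(m)$, because $\gcd(dL,r)=g$ divides $|S|$.

Take new disjoint sets $Z_l$ of size $t$, for $l\in\mathbb Z_L$. For
each vertex of $S$, lying above $b_i$, say, add an edge consisting of
that vertex and one vertex from each $Z_l$ with $1\le l\le r$ and
$l\ne i$. Choose these edges to be disjoint. If $\delta_l$ vertices of
$Z_l$ are used, then
\[
 \sum_l(dt-\delta_l)=dLt-(r-1)|S|\equiv0\pmod r.
\]

Let $\chi_i\in\mathbb Z^L$ be the indicator vector of
$\{i,\ldots,i+r-1\}\subseteq\mathbb Z_L$. Since $\gcd(L,r)=1$, the
vectors $\chi_i-\chi_{i+1}$ generate all integer vectors with sum zero.
Thus the $\chi_i$ generate all integer vectors whose sum is divisible
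by $r$. Apply this to the bounded vector
$(dt-\delta_l)_l-\lfloor dt/r\rfloor\sum_i\chi_i$. We obtain integers
$a_i=dt/r+O(1)$ with $\sum_ia_i\chi_i=(dt-\delta_l)_l$.

For large $d$ we have $0\le a_i\le dt\le t^r$. We may therefore choose
$a_i$ edges with one vertex in each of $Z_i,\ldots,Z_{i+r-1}$. After
applying Lemma~\ref{lem:balance} to these edges and permuting each
class, we may assume that every vertex of $S\cup\bigcup_lZ_l$ has total
degree $d$. Keep only the component that contains the chain.

Choose $k$ as large as possible so that at most $n-r$ vertices have
been used. List one vertex of $S'$, followed by the $O(m)$ unused
vertices, and make every $r$ consecutive vertices of the list an edge.
This attaches a tight path, and gives a connected nonregular $r$-graph
$H_n$ of order $n$ and maximum degree $d$.

Any set of at most $N_0$ vertices avoids $r$ consecutive classes among
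$Z_{r+1},\ldots,Z_L$. Delete these classes, and number the others by
consecutive integers so that $Z_1,\ldots,Z_r$ keep their numbers. The
homomorphism from $B^{(k)}$ to $B$ extends by sending $Z_l$ to the
vertex $b_i$ with $i\equiv l\pmod r$. It extends to the tight path in
the same way. As $B$ is $\cF$-hom-free, $H_n$ is $\cF$-free.

Finally, let $h$ be $i$ on copy $i$, $0$ on the tight path, and $k$ on
the sets $Z_l$. Lemma~\ref{lem:upper} applies with $\gamma=c$ and
$k=(1+o(1))n/|V(B)|\ge(1-o(1))n/m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:turan}}]
Equation~\eqref{eq:main} follows from Lemma~\ref{lem:lower},
Proposition~\ref{prop:growing} and Lemma~\ref{lem:construction}.

Let $H$ be extremal. Take $f$ from the proof of Lemma~\ref{lem:lower},
and $u,\Omega$ from the proof of Proposition~\ref{prop:growing}. By
\eqref{eq:main}, \eqref{eq:truncated} and~\eqref{eq:refined},
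\[
 c\int_0^1u'^2+\int_\Omega u'^2\le\frac{c\pi^2}{4}+o(1).
\]
Since $\int u'^2\ge\pi^2/4-o(1)$, we have $\int u'^2=\pi^2/4+o(1)$ and
$\int_\Omega u'^2=o(1)$. The function $u-u(0)$ is nonnegative and has
norm $1+o(1)$. Expanding it in the functions $\sin((l-1/2)\pi x)$,
$l\ge1$, shows that $u'$ tends to $(\pi/\sqrt2)\cos(\pi x/2)$ in $L^2$.
This limit is positive on $[0,1)$, so $\Omega$ has measure $o(1)$.
Thus all but $o(n/m)$ windows are good.

Let $i_1<\dots<i_k$ be the full indices with $q_i=c$. They are more
than $(1-2\varepsilon)m$ apart by~\eqref{eq:far}. Hence
$k=(1+o(1))n/m$, and all but $o(k)$ of the differences $i_{l+1}-i_l$
are $(1+o(1))m$. Cut the vertex order at these indices to obtain
$V_0,\ldots,V_k$. Lemma~\ref{lem:cut} gives (i). For $0<l<k$,
inequality~\eqref{eq:spacing} gives $e(V_l)\ge(d|V_l|-2c)/r$. When
$|V_l|=(1+o(1))m$, this bound is $(\tau+o(1))\binom{|V_l|}{r}$, which
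proves (ii).
\end{proof}

\subsection{The limit for fixed degree}
We return to the setting of Subsection~\ref{subsec:fixed-lower}.

\begin{lemma}\label{lem:fixed-upper}
We have $\alpha_*>0$. For all large $n$, there is
$H_n\in\cH_r(n,d;\cF)$ with
$d-\lambda(H_n)\le(1+o(1))\pi^2/(2r\alpha_*n^2)$. If $r\mid nd$, there
is also a connected $d$-regular $\cF$-free $r$-graph $G_n$ of order $n$
with $a(G_n)\le(1+o(1))\pi^2/(\alpha_*n^2)$.
\end{lemma}
\begin{proof}
Fix a connected $d$-regular $\cF$-free $r$-graph $G$ of order $N$ with
disjoint edges $e,e'$. Let $\varphi:V(G)\to[0,1]$ be $0$ on $e$ and $1$
on $e'$. Put $\gamma:=\cE(\varphi)$ and $s:=2rC$, with $C$ as in
Lemma~\ref{lem:cap}. Write $n=k(N+s)+n'$, where $4rC\le n'<4rC+N+s$.

Take $k$ disjoint copies of $G-e-e'$. Their union is $\cF$-free,
since the members of $\cF$ are connected. Give demand one to each
vertex of a deleted edge. For $1\le i<k$, attach a cap of order $s$ to
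$e'_i\cup e_{i+1}$. Attach another cap of order $s$ to $e'_k$.

If $r\mid nd$, then $r\mid n'd$, and we obtain $G_n$ by attaching a cap
of order $n'$ to $e_1$. To obtain $H_n$, instead add $r$ isolated
vertices with demands in $\{1,2\}$, and attach a cap of order $n'-r$ to
these vertices together with $e_1$. The demands can be chosen to
satisfy the divisibility condition, and these $r$ vertices are
deficient because $d\ge3$. Both $r$-graphs are connected, since the
vertices of each deleted edge are joined through a cap.

Let $h=i-1+\varphi$ on copy $i$, let $h=0$ on the $r$ extra vertices,
and extend $h$ to be constant on the edges of each cap.
Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:template}
 \limsup n^2(d-\lambda(H_n))\le\frac{\pi^2\gamma(N+s)}{2r},\qquad
 \limsup n^2a(G_n)\le\pi^2\gamma(N+s).
\end{equation}
Also $R(G_n)\ge k^2/\cE(h)=k/\gamma$, so $\alpha_*>0$.

Now let $G$ run through a sequence with $N\to\infty$ and
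$R(G)/N\to\alpha_*$. Choose $f$ with minimum $0$, maximum $1$ and
energy $1/R(G)$. It varies by at most $\varepsilon:=R(G)^{-1/2}$ on
each edge. Put
$\varphi:=(f^{[\varepsilon,1-\varepsilon]}-\varepsilon)/(1-2\varepsilon)$,
and let $e,e'$ contain vertices where $f=0$ and $f=1$, respectively.
Then $\gamma(N+s)\le1/\alpha_*+o(1)$. The result follows
from~\eqref{eq:template} on letting $N$ grow sufficiently slowly with
$n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limit}}]
Combine Lemma~\ref{lem:lower}, Proposition~\ref{prop:fixed} and
Lemma~\ref{lem:fixed-upper}. Both assertions follow, with
\begin{equation}\label{eq:kappa}
 \kappa_r(d;\cF)=\frac{\pi^2}{2r\alpha_*}.\qedhere
\end{equation}
\end{proof}

\subsection{The value of the limit}
Let $r\ge3$ and $\cF=\varnothing$, and let $d$ be sufficiently large.
Let $p$ be the least integer with $\binom{p-1}{r-1}\ge d$. Then
$p\le\ell<p+r$ and $p=\Theta(d^{1/(r-1)})$.

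Let $G$ be a connected $d$-regular $r$-graph of order $N$. Order its
vertices by a function $f$ attaining $R(G)$, and use the notation of
Section~\ref{sec:lower}. All indices are full, and~\eqref{eq:diagonal}
and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:series}
 R(G)\le\sum_{i=1}^{N-1}\frac1{q_i}.
\end{equation}
For $1\le s\le p-1$, we have
$\binom{s-1}{r-1}\le\frac{s-1}{p-2}\binom{p-2}{r-1}$, and
$\binom{p-2}{r-1}\le d-1$. Hence~\eqref{eq:spacing} gives
\begin{equation}\label{eq:complete-spacing}
 q_i+q_{i+s}\ge\frac{ds(p-1-s)}{p-2}\ge d\quad(1\le s\le p-2),\qquad
 q_i+q_{i+p-1}\ge p-1.
\end{equation}

Call $i$ \emph{weak} if $q_i<d/2$, and \emph{minimal} if $q_i=c$. A
\emph{gap} is a pair $i<i'$ of consecutive weak indices, and its length
is $i'-i$. By~\eqref{eq:complete-spacing}, every gap has length at
least $p-1$, and at least $p$ if both ends are minimal. Within $p-1$
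consecutive indices, compare each $q_i$ with the smallest one by means
of~\eqref{eq:complete-spacing}. Summing the reciprocals shows that, for
every interval $I$ of indices,
\begin{equation}\label{eq:strong}
 \sum_{i\in I\text{ not weak}}\frac1{q_i}
 =O\Bigl(\Bigl(1+\frac{|I|}p\Bigr)\frac{\log d}d\Bigr),
\end{equation}
where the implicit constant depends only on $r$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:value}(i)}]
By Lemma~\ref{lem:cut}, each minimal index has a sign $\sigma_i=\pm1$
with $d|U_i|\equiv\sigma_ij\pmod r$. A gap with minimal ends $i<i'$
therefore has length at least $\ell_0$, $\ell_{2j}$ or $\ell_{-2j}$,
according as $\sigma_i-\sigma_{i'}$ is $0$, $2$ or $-2$. In a run of
$k$ consecutive such gaps, those of the last two kinds alternate. The
run thus has total length at least $k\ell-r$.

Suppose that there are $w$ weak indices, of which $z$ are not minimal.
There are at most $z+1$ maximal runs as above. There are at most $2z$
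other gaps, each of length at least $\ell-r$. Hence
$N\ge(w-1)\ell-r(3z+1)$, and for large $d$,
\[
 \sum_{i\text{ weak}}\frac1{q_i}\le\frac wc-\frac{z}{c(c+1)}
 \le\frac N{c\ell}+2.
\]
With~\eqref{eq:series} and~\eqref{eq:strong}, this gives
$\alpha_*\le(1+O(\log d/d))/(c\ell)$.

For the reverse bound, suppose that $p\le s<p+r$, $0\le D\le2r$ and
$r\mid ds-D$. Applied to the complete $r$-graph,
Lemma~\ref{lem:balance} gives an $r$-graph of order $s$ with $D$
vertices of degree $d-1$ and all others of degree $d$. It is connected,
since each component has at least $p-1>s/2$ vertices.

Taking $(s,D)=(\ell_0,0)$ gives a regular block $B$. Form $B^{(k)}$ and
cap each end by Lemma~\ref{lem:cap}. The resulting regular $r$-graph
has $R\ge k/c$, so $\alpha_*\ge1/(c\ell_0)$. In type I, we can also
alternate blocks with $(s,D)=(\ell_{2g},2g)$ and
$(s,D)=(\ell_{-2g},2r-2g)$. Join consecutive blocks by one edge that
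uses half of the deficient vertices of each, and cap both ends. This
gives $\alpha_*\ge2/(c(\ell_{2j}+\ell_{-2j}))$. Thus
$\alpha_*\ge1/(c\ell)$ in both types, and~\eqref{eq:kappa} completes
the proof.
\end{proof}

From now on, let $d=\binom{p-1}{r-1}$. Call a gap $i<i'$ \emph{tight}
if both ends are minimal and its length is $p$. Its \emph{block} is
$W:=U_i\setminus U_{i'}$, and the cuts $U_i$ and $U_{i'}$ are its
\emph{left} and \emph{right} cuts.

We use the electrical network on $V(G)\cup E(G)$ in which each edge is
joined to each of its vertices by a link of conductance $r$.
By~\eqref{eq:energy}, a function $f$ on $V(G)$ extends to a potential
on this network with energy $\cE(f)$. We use the Dirichlet and Thomson
principles; see~\cite{DS}. Let $\nu=1$ in type I and $\nu=2$ in
type II. An edge crossing only the left cut of a tight gap is an
\emph{entrance}, and one crossing only the right cut is an \emph{exit}.
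The \emph{cost} of the gap is the least energy of a flow that uses only
links at vertices of $W$, takes $1/\nu$ from each entrance, and
delivers $1/\nu$ to each exit.

\begin{lemma}\label{lem:cost}
Let $K$ be as in~\eqref{eq:K}. Every tight gap has cost at most $1/K$.
Moreover, $\alpha_*\ge1/(pK)$.
\end{lemma}
\begin{proof}
Call an $r$-subset of $W$ \emph{missing} if it is not an edge. As $d$
is the degree of the complete $r$-graph on $W$,
\begin{equation}\label{eq:missing}
 \sum_{A\text{ missing}}\one_A=\sum_{e\not\subseteq W}\one_{e\cap W}\ne0.
\end{equation}
By Lemma~\ref{lem:cut}, at most $\nu$ sets are missing. On functions
$\varphi$ with $\varphi(W)=0$, the complete $r$-graph on $W$ has energy
$M\|\varphi\|_2^2$.

Suppose first that some edge crosses both cuts. In type I, the right
side of~\eqref{eq:missing} would have sum less than $r$, which is
impossible. In type II, the two cuts cannot have both edges in common,
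since these edges would then avoid $W$. So there is one entrance and
one exit. Use a single link at each of them. The cost is at most
$\frac14(2/r+O(1/M))<1/c<1/K$.

Now suppose that no edge crosses both cuts. Let $S$ run over the traces
on $W$ of the $2\nu$ entrances and exits. Put
\[
 b:=\sum_S\pm\frac{\one_S}{\nu|S|},\qquad
 Z:=\sum_{A\text{ missing}}\one_A\one_A^{\trans}
    -\sum_S\frac r{|S|}\one_S\one_S^{\trans},
\]
with the plus sign for exits. By duality, the cost is
\[
 \max_{\varphi,z}\Bigl\{\sum_S\Bigl(\pm\frac{2z_S}\nu
 -r\sum_{v\in S}(\varphi_v-z_S)^2\Bigr)
 -\sum_{e\subseteq W}\cE_e(\varphi)\Bigr\}.
\]
We may assume that $\varphi(W)=0$. Maximize over the $z_S$, and
use~\eqref{eq:energy} and~\eqref{eq:missing}. Since $b(W)=0$ and
$Z\one_W=0$, the cost equals
\begin{equation}\label{eq:cost}
 \sum_S\frac1{\nu^2r|S|}+b^{\trans}(MI+Z)^{-1}b.
\end{equation}

In type I, equation~\eqref{eq:missing} shows that the two traces
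partition the missing set. Their sizes are $g$ and $r-g$ in some order.
Hence $Zb=-rb$ and $\|b\|_2^2=r/c$, and~\eqref{eq:cost} equals
\[
 \frac1c+\frac r{c(M-r)}=\frac1K.
\]
In the chain $B^{(k)}$ of complete $r$-graphs of order $p$, these
resistances are in series. Capping both ends gives
$\alpha_*\ge1/(pK)$.

In type II, the first term of~\eqref{eq:cost} is again $1/c$. Write the
exit traces as $X,\{x\}$ and the entrance traces as $Y,\{y\}$, where
$|X|=|Y|=r-1$. Let $A_1,A_2$ be the missing sets. Up to isomorphism,
these sets have finitely many configurations, independently of $p$. The
second term of~\eqref{eq:cost} is
\[
 \frac{\|b\|_2^2}{M}-\frac{b^{\trans}Zb}{M^2}+O(M^{-3}).
\]
For large $p$, a configuration of maximum cost must therefore maximize
$\|b\|_2$ and, subject to this, minimize $b^{\trans}Zb$. We have
\[
 cb=\bigl((r-1)\one_x+\one_X\bigr)-\bigl((r-1)\one_y+\one_Y\bigr).
\]
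So the first condition says that $x\in X$, $y\in Y$ and
$X\cap Y=\varnothing$. Then~\eqref{eq:missing} gives
$A_1\cap A_2=\{x,y\}$ and $A_1\cup A_2=X\cup Y$. The second condition
asks us to minimize $b(A_1)^2+b(A_2)^2$, which means that $|A_1\cap X|$
and $|A_1\cap Y|$ differ by at most one. These conditions determine the
configuration up to isomorphism.

To find its cost, take copies indexed by $i\in\mathbb Z$ of the
complete $r$-graph on $W$ with $A_1,A_2$ deleted. Add the edges
$\{x_i\}\cup Y_{i+1}$ and $X_i\cup\{y_{i+1}\}$. This chain is
$d$-regular. Put
\[
 \xi:=\one_x-\one_y,\qquad
 \sigma:=\one_{X\setminus\{x\}}-\one_{Y\setminus\{y\}},\qquad
 \omega:=\one_{A_1}-\one_{A_2}.
\]
If $\varphi(W)=0$, the function equal to $i+\varphi$ on copy $i$ has
energy per period
\begin{equation}\label{eq:period}
 c-2(r\xi+\sigma)^{\trans}\varphi+M\|\varphi\|_2^2
 +\tfrac12(\omega^{\trans}\varphi)^2-\tfrac12(\sigma^{\trans}\varphi)^2.
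\end{equation}
The vector $\xi$ is orthogonal to $\sigma$ and $\omega$. Also
$\|\sigma\|_2^2=\|\omega\|_2^2=2(r-2)$, and $|\sigma^{\trans}\omega|$ is
$0$ for even $r$ and $2$ for odd $r$. The rank-one inversion formula,
applied twice, gives
\[
 \sigma^{\trans}(MI+\tfrac12\omega\omega^{\trans})^{-1}\sigma
 =\frac{2\beta}M,\qquad
 \sigma^{\trans}(MI+\tfrac12\omega\omega^{\trans}
 -\tfrac12\sigma\sigma^{\trans})^{-1}\sigma=\frac{2\beta}{M-\beta}.
\]
Thus the minimum of~\eqref{eq:period} is $K$.

The minimizing function is harmonic on the chain. It rises by one per
period, so it carries total current $K$. Some involution of $W$
exchanges $X$ with $Y$, $x$ with $y$, and $A_1$ with $A_2$. Together
with $i\mapsto-i$, it reverses the chain and exchanges the two kinds of
joining edges. As the minimizer is unique, the two kinds carry equal
currents. After scaling to unit current, Thomson's principle shows that
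the cost is $1/K$.

Finally, take $k$ consecutive copies and cap each end, where the total
demand is $r$. Extend the harmonic function by a nearby constant on
each cap. For fixed $d$, it has range $k+O(1)$ and energy $kK+O(1)$.
Hence $\alpha_*\ge1/(pK)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:value}(ii)}]
By~\eqref{eq:kappa} and Lemma~\ref{lem:cost}, it suffices to show that
$\alpha_*\le1/(pK)$.

Consider a maximal run of $k$ tight gaps, from index $i$ to index $i'$.
We define a unit flow from $\{v_1,\ldots,v_i\}$ to $U_{i'}$. Each edge
crossing $U_i$ receives $1/\nu$, in equal shares from its vertices
outside $U_i$. Each edge crossing $U_{i'}$ delivers $1/\nu$, in equal
shares to its vertices in $U_{i'}$. In each block, use the flow
attaining its cost.

The two ends together contribute energy $1/c$. In type II, each end
contributes $1/(2c)$. In type I, the traces on each block have
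complementary sizes. So all edges crossing the minimal cuts of the run
are split in the same way, and the ends contribute
$1/(rg)+1/(r(r-g))=1/c$. The Cauchy--Schwarz inequality now gives
\[
 (f_{i'+1}-f_i)^2\le\Bigl(\frac kK+\frac1c\Bigr)\cE(f^{[f_i,f_{i'+1}]}).
\]
By~\eqref{eq:clip}, we may therefore replace the terms
of~\eqref{eq:series} with indices in $[i,i']$ by $k/K+1/c$,
simultaneously for all maximal runs.

Distribute the resulting sum among the gaps. Assign $1/K$ to each tight
gap. To any other gap $i<i'$, of length $s$, assign the terms with
indices strictly between $i$ and $i'$, together with
$1/(2q_i)+1/(2q_{i'})$. Either $s\ge p+1$, or $s\ge p-1$ and one end
has $q\ge c+1$. In both cases, for large $p$,
\[
 \frac1{2q_i}+\frac1{2q_{i'}}\le\frac{s}{c(p+1)}.
\]
By~\eqref{eq:strong}, the interior terms sum to $O(s\log d/(pd))$. This
is $o(s/p^2)$ as $p\to\infty$, because $r\ge3$. The gap thus receives
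at most $s/(cp)\le s/(pK)$. The indices before the first weak index and
after the last are also covered by~\eqref{eq:strong}, as are all
indices if none is weak. We conclude that $R(G)\le N/(pK)+O(1)$, as
required.
\end{proof}

\appendix
\section{Caps of prescribed order}\label{app:caps}
We prove Lemma~\ref{lem:cap} by a switching argument in the spirit of
Erd\H{o}s and Sachs~\cite{ES}. Let $L\ge2$ bound the number of edges of
each member of $\cF$.

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Consider bipartite multigraphs in which one side has $s$ nodes of
degree $d$ and $D$ nodes of degree one, called \emph{leaves}, and the
other side has $(ds+D)/r$ nodes of degree $r$. We call their edges
\emph{links}. A \emph{defect} is a cycle, or a path between two
distinct leaves, of length at most $2L$. Two parallel links count as a
cycle. To \emph{switch} links $ve$ and $v'e'$, where $v,v'$ lie on the
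first side, is to replace them by $ve'$ and $v'e$.

Choose such a multigraph that lexicographically minimizes the numbers
of defects of lengths $2,3,\ldots,2L$. Suppose that it has a defect,
and let $ve$ be a link of a shortest one. Only $O(D)$ links have an end
within distance $2L$ of $v$, $e$ or a leaf. If $C$ is large, some link
$v'e'$ is not among them. Switch $ve$ and $v'e'$.

A new defect must use a new link. By the choice of $v'e'$, it then
contains both new links and an old path from $e'$ to $v'$. Replacing
this segment by $ve$ gives a shorter old defect. So all new defects are
longer than the shortest old one, which has been destroyed. This
contradicts minimality, and hence there is a multigraph without
defects.

Among these, choose one with the fewest components. A finite tree with
the given degrees has two leaves at distance at most four, because
$d\ge3$. Thus each component contains a cycle. We claim that every
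cycle has a link with both ends at distance at least $L$ from all
leaves. Otherwise, the two ends of each of its links lie within
distance $L$ of a common leaf. No node is within distance $L$ of two
leaves, so the whole cycle lies within distance $L$ of one leaf. The
node of the cycle farthest from that leaf has two neighbours closer to
it. This gives a cycle of length at most $2L$, and proves the claim.

If there are two components, switch one such link from each. This
merges them. A new path between leaves has length at least $2L+1$, and
a new cycle is longer than some old cycle. No defect is created, which
contradicts our choice. So the multigraph is connected.

Regard it as the incidence graph of an $r$-graph, and identify
$\delta(v)$ of its leaves with each $v\in V(J)$. Each new edge contains
at most one leaf, and edges containing leaves are disjoint before the
identification. The result is therefore an $r$-graph, and it has the
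required degrees.

Suppose that a copy of some $F\in\cF$ uses a new edge. Before the
identification, the new edges of the copy have a component whose
incidence graph is a tree containing at most one leaf. Root this tree
at that leaf if there is one, and at any vertex otherwise. An edge
farthest from the root has $r-1$ vertices that lie in no other edge of
the copy. It is thus a pendant edge of $F$, a contradiction. Since $J$
is $\cF$-free and the members of $\cF$ are connected, the result is
$\cF$-free.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic
connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures,
arXiv:2609.26699.
\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic
connectivity II: Regular graphs of even degree, arXiv:2609.26700.
\bibitem{CS} H. Cha and H. Shan, Asymptotic maximum spectral radius of
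nonregular graphs, arXiv:2610.04947.
\bibitem{Cioaba} S. M. Cioab\u a, The spectral radius and the maximum
degree of irregular graphs, \emph{Electron. J. Combin.} 14 (2007), R38.
\bibitem{CGN} S. M. Cioab\u a, D. A. Gregory and V. Nikiforov, Extreme
eigenvalues of nonregular graphs, \emph{J. Combin. Theory Ser. B} 97
(2007), 483--486.
\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs,
\emph{Linear Algebra Appl.} 436 (2012), 3268--3292.
\bibitem{DS} P. G. Doyle and J. L. Snell, \emph{Random Walks and
Electric Networks}, Mathematical Association of America, 1984.
\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z.
Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963),
251--257.
\bibitem{FKC} L. Fan, L. Kang and Y. Chen, Nonregular graphs of odd
maximum degree with maximum spectral radius, arXiv:2609.28706.
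\bibitem{HY} Z. Huang and C. Yang, Extremal spectral radius of
nonregular graphs with a fixed odd maximum degree, arXiv:2609.26044.
\bibitem{Keevash} P. Keevash, Hypergraph Tur\'an problems, in
\emph{Surveys in Combinatorics 2011}, Cambridge University Press, 2011,
83--139.
\bibitem{Kober} H. Kober, On the arithmetic and geometric means and on
H\"older's inequality, \emph{Proc. Amer. Math. Soc.} 9 (1958), 452--459.
\bibitem{LZB} H. Li, J. Zhou and C. Bu, Principal eigenvector and
spectral radius of uniform hypergraphs, arXiv:1605.08688.
\bibitem{LSW} B. Liu, J. Shen and X. Wang, On the largest eigenvalue of
non-regular graphs, \emph{J. Combin. Theory Ser. B} 97 (2007),
1010--1018.
\bibitem{Liu} L. Liu, Extremal spectral radius of nonregular graphs
with prescribed maximum degree, \emph{J. Combin. Theory Ser. B} 169
(2024); arXiv:2203.10245.
\bibitem{Stevanovic} D. Stevanovi\'c, The largest eigenvalue of
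nonregular graphs, \emph{J. Combin. Theory Ser. B} 91 (2004), 143--146.
\bibitem{ZSB} J. Zhou, L. Sun and C. Bu, On the spectral radius of
nonregular uniform hypergraphs, arXiv:1511.09016.
\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on
regular graphs, arXiv:2609.06818.
\end{thebibliography}

\end{document}
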